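\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{rmk}[prop]{\it Remark}
\newtheorem{defi}[prop]{\bf Definition}

\begin{document}

\title{Serre's theorem for strong property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a central extension of a locally compact group with Lafforgue's strong property (T) has strong property (T) if and only if its abelianisation is compact. More generally, an extension with property (T) inherits strong property (T) from its quotient when the kernel is central, or almost connected and amenable. Both results also hold for Banach space representations. The proof lifts the Kazhdan projection of the quotient modulo an ideal that need not be closed, and then corrects the lift. As applications, we obtain the same permanence result for discrete groups with virtually polycyclic kernel, we determine the connected groups with strong property (T), and we reduce strong property (T) for a Kazhdan group to its group of components.
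\end{abstract}

\maketitle

\section{Introduction}

Strong property (T) was defined by Lafforgue \cite{Laf08} in his work on the Baum--Connes conjecture. It asks for the rigidity of Kazhdan's property (T) to persist for representations whose norms grow at a small exponential rate. It has since been used to construct super-expanders \cite{Laf08, Laf09} and in the proof of cases of Zimmer's conjecture \cite{BFH}. It is known for simple groups of higher rank over local fields \cite{Laf08, Lia, dLdlS}, for their lattices \cite{dlS}, and for cocompact lattices of $\tilde A_2$-buildings \cite{LdlSW}.

Much less is known about its behaviour under extensions. By a theorem of Serre \cite[Theorem 1.7.11]{BHV}, a central extension of a Kazhdan group is a Kazhdan group as soon as its abelianisation is compact. To our knowledge, the corresponding statement for strong property (T) has remained open. For instance, the universal cover of $\operatorname{Sp}_4(\R)$ required an analysis of its own in \cite{dLdlS}. The aim of this paper is to prove that statement, and its analogue for amenable connected kernels.

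Let $G$ be a locally compact group generated by a compact symmetric neighbourhood $S$ of the identity, and let $|g|$ be the associated word length. Let $\cE$ be a class of complex Banach spaces. For $s>0$ and $C\geq1$, we write $\cR_{s,C}(G)$ for the class of strongly continuous representations $\pi$ of $G$ on spaces of $\cE$ such that
\begin{align*}
\|\pi(g)\|\leq Ce^{s|g|}\qquad (g\in G).
\end{align*}
Let $\cM_s(G)$ be the convolution algebra of complex Radon measures $\mu$ with
\begin{align*}
\|\mu\|_s=\int_G e^{s|g|}\,d|\mu|(g)<\infty,
\end{align*}
and let $\cA_{s,C}(G)$ be its Hausdorff completion for the seminorm $\sup_{\pi\in\cR_{s,C}(G)}\|\pi(\mu)\|$. The total mass $\eps(\mu)=\mu(G)$ extends to a character of this Banach algebra.

\begin{defi}\label{def:strongT}
A Kazhdan projection of $\cA_{s,C}(G)$ is an element $P$ with $\eps(P)=1$ and $\delta_gP=P\delta_g=P$ for all $g\in G$. The group $G$ has strong property (T) with respect to $\cE$ if it is compactly generated and there is $s>0$ such that $\cA_{s,C}(G)$ has a Kazhdan projection for every $C\geq 1$.
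\end{defi}

When no class is named, $\cE$ is the class of Hilbert spaces. We call $\cE$ \emph{stable} if it contains $\C$ and is closed under isometries, closed subspaces, quotients, ultraproducts and finite $\ell^2$-sums. Hilbert spaces form a stable class, and every class of nontrivial type is contained in a stable class of nontrivial type. Our first result is the following.

\begin{thm}\label{thm:serre}
Let $\cE$ be a stable class, $G$ a locally compact group, and $Z$ a closed central subgroup of $G$. The following are equivalent:
\begin{itemize}
\item[(i)] The group $G$ has strong property (T) with respect to $\cE$.
\item[(ii)] The group $G/Z$ has strong property (T) with respect to $\cE$, and $G/\overline{[G,G]}$ is compact.
\end{itemize}
Moreover, every exponent $s$ that works for $G/Z$, with the image of $S$ as generating set, works for $G$.
\end{thm}

We do not assume that $Z$ is compactly generated, nor anything about its distortion in $G$.

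\begin{rmk}
The closest earlier result is due to Dumas and Vergara \cite{DumVer}, who proved a version of Serre's theorem for uniformly bounded representations. Their proof, like Serre's, decomposes a representation over the characters of $Z$. This is possible because a uniformly bounded representation of an abelian group is unitarisable. For $\pi\in\cR_{s,C}(G)$, the spectrum of a central element can be a whole annulus, and there is no such decomposition.
\end{rmk}

Our second result concerns kernels that are not central.

\begin{thm}\label{thm:amenable}
Let $\cE$ be a stable class, $G$ a locally compact group, and $N$ a closed normal subgroup of $G$ which is almost connected and amenable. Then $G$ has strong property (T) with respect to $\cE$ if and only if $G$ has property (T) and $G/N$ has strong property (T) with respect to $\cE$.
\end{thm}

The extension need not split, and $G/N$ need not be related to an algebraic group. For discrete groups, this has the following consequence.

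\begin{cor}\label{cor:polycyclic}
Let $G$ be a discrete group with property (T), and $N$ a virtually polycyclic normal subgroup. If $G/N$ has strong property (T), then so does $G$.
\end{cor}

For example, let $n\geq3$ and let $G$ be the image of $\Aut(F_n)$ in the automorphism group of a free nilpotent group of rank $n$. It has property (T) by \cite{LubPak}, and it is an extension of $\operatorname{GL}_n(\Z)$ by a finitely generated nilpotent group. By \cite{dlS} and Corollary \ref{cor:polycyclic}, it has strong property (T).

Finally, we determine the contribution of the identity component $G^\circ$.

\begin{thm}\label{thm:connected}
A locally compact group $G$ has strong property (T) if and only if the following three conditions hold:
\begin{itemize}
\item $G$ has property (T),
\item $G/G^\circ$ has strong property (T),
\item no quotient of $G^\circ$ is a simple Lie group of real rank one.
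\end{itemize}
\end{thm}

The connected Lie groups with property (T) were described by Wang \cite{Wan}, so Theorem \ref{thm:connected} classifies those with strong property (T). Semisimple groups, and some non-semisimple Lie groups, were treated earlier in \cite{Laf08, dLdlS, dlS}. From these papers, the sufficiency part uses only the case of simple groups with trivial centre.

Let us describe the method. An arbitrary lift of the Kazhdan projection of $G/N$ is invariant only modulo the \emph{closed} ideal generated by $\{\delta_x-1: x\in N\}$. We construct a lift that is invariant modulo an ideal generated \emph{algebraically} by finitely many measures on $N$. This uses the fact that a Kazhdan projection is witnessed by a single contraction estimate, a point of view developed in \cite{DruNow, dlSloc}. When $N$ is central, an identity valid in every ring turns this lift into a Kazhdan projection. When $N$ is an exponentially distorted vector group, we instead average the lift over $N$.

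Section \ref{sec:prelim} contains the basic facts on the algebras $\cM_s(G)$ and $\cA_{s,C}(G)$. The lift is constructed in Section \ref{sec:lift}. Theorem \ref{thm:serre} is proved in Section \ref{sec:central}, and the remaining results in Section \ref{sec:amenable}.

\section{Preliminaries}\label{sec:prelim}

From now on, $\cE$ is a stable class. We write convolution as a product, put $1=\delta_e$, and regard $C_c(G)$ as a space of measures by means of a left Haar measure. A measure and its image in $\cA_{s,C}(G)$ are denoted by the same letter. For subsets $U,V$ of a ring, $UV$ is the set of \emph{finite} sums of products $uv$ with $u\in U$ and $v\in V$.

\subsection{Stable classes}
For $1<p\leq 2$ and $T\geq1$, consider the spaces in which
\begin{align*}
\Big(\mathbb{E}\Big\|\sum_i\pm x_i\Big\|^2\Big)^{1/2}\leq T\Big(\sum_i\|x_i\|^p\Big)^{1/p}
\end{align*}
for all finite families $(x_i)$. They form a stable class, the case of $\ell^2$-sums being Minkowski's inequality.

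If $X\in\cE$ and $\Omega$ is a probability space, then $L^2(\Omega;X)\in\cE$. Indeed, the conditional expectations onto finite partitions embed $L^2(\Omega;X)$ isometrically into an ultraproduct of finite $\ell^2$-sums of copies of $X$. In particular, $\cE$ contains all Hilbert spaces, and strong property (T) with respect to $\cE$ implies property (T).

\subsection{Kazhdan projections}
Let $I_s(G)$ be the kernel of $\eps$ in $\cM_s(G)$. By integrating in each representation, we see that the invariance condition of Definition \ref{def:strongT} is equivalent to
\begin{align*}
I_s(G)\,P=P\,I_s(G)=0 .
\end{align*}
Hence $P$ is an idempotent, and $\pi(P)$ is the projection onto the invariant vectors along the closed span of the vectors $\pi(g)\xi-\xi$. Since $P=fP$ for any $f\in C_c(G)$ of mass one, $P$ is a limit of functions of $C_c(G)$ of mass one. Thus Definition \ref{def:strongT} is the usual one; compare \cite[\S 2]{dlS}. For Hilbert spaces, invariance on one side implies invariance on the other, by passing to contragredient representations.

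Changing $S$ only rescales $s$, and an exponent that works can be replaced by any smaller one. Strong property (T) passes to images under continuous surjective homomorphisms, by pulling back representations.

If $N$ is a closed normal subgroup of $G$, we always equip $G/N$ with the image of $S$, so that $|gN|=\min_{x\in N}|gx|$. We write $\bar\mu$ for the image in $G/N$ of a measure $\mu$. Recall that $\mu\mapsto\bar\mu$ maps $C_c(G)$ onto $C_c(G/N)$. The next lemma is standard.

\begin{lem}\label{lem:extension}
Let $N$ be a closed normal subgroup of $G$. If $N$ and $G/N$ have strong property (T) with respect to $\cE$, then so does $G$. This applies in particular when $N$ is compact.
\end{lem}
\begin{proof}
The group $G$ is compactly generated. For $s$ small enough and every $C$, restriction to $N$ provides an element $P_N\in\cA_{s,C}(G)$ that acts in each $(\pi,X)\in\cR_{s,C}(G)$ as the Kazhdan projection of $N$. The range $X^N$ and the kernel of $\pi(P_N)$ are $G$-invariant, so $P_N$ is central. The representation on $X^N$ belongs to $\cR_{s,C}(G/N)$. Choose $m_k\in C_c(G)$ such that $\bar m_k$ tends to the Kazhdan projection of $\cA_{s,C}(G/N)$. Then $m_kP_N$ converges to a Kazhdan projection. For a compact group, the Haar probability measure is a Kazhdan projection.
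\end{proof}

\subsection{The augmentation ideal}
We will use that $I_s(G)$ is finitely generated, without taking closures. This relies on $s>0$. For discrete groups, results of this kind appear in \cite{Whi}.

\begin{lem}\label{lem:fg}
Let $s>0$. There are a finite set $D\subseteq I_s(G)$ of compactly supported measures and a constant $\Lambda$ such that every $\mu\in I_s(G)$ can be written as
\begin{align*}
\mu=\sum_{d\in D}c_d\,d=\sum_{d\in D}d\,c'_d,
\end{align*}
where $c_d,c_d'\in\cM_s(G)$, and both $\sum_d\|c_d\|_s$ and $\sum_d\|c'_d\|_s$ are at most $\Lambda\|\mu\|_s$.
\end{lem}
\begin{proof}
Each sphere $\{g:|g|=n\}$ is covered by finitely many sets $\gamma S$ with $|\gamma|=n$. Hence any $\mu\in I_s(G)$ is a countable sum $\sum_i\delta_{\gamma_i}\mu_i$, where $\mu_i$ is supported in $S$ and $\sum_ie^{s|\gamma_i|}|\mu_i|(G)=\|\mu\|_s$. Since $\sum_i\eps(\mu_i)=0$,
\begin{align*}
\mu=\sum_i\delta_{\gamma_i}\big(\mu_i-\eps(\mu_i)\big)+\sum_i\eps(\mu_i)(\delta_{\gamma_i}-1).
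\end{align*}
We expand each $\delta_{\gamma_i}-1$ as a telescoping sum along a geodesic word. This gives
\begin{align}\label{eq:local}
\mu=\sum_l\delta_{g_l}\nu_l,\qquad \sum_le^{s|g_l|}|\nu_l|(G)\leq \Lambda_1\|\mu\|_s,
\end{align}
where each $\nu_l$ has mass zero and support in $S$, and $\Lambda_1=2+2/(e^s-1)$.

Fix $f\in C_c(G)$ of mass one. The map $h\mapsto\delta_hf$ is continuous for $\|\cdot\|_s$. So there are a Borel partition $S=S_1\sqcup\dots\sqcup S_r$ and points $h_i\in S$ such that $\|\delta_hf-\delta_{h_i}f\|_s\leq 1/(2\Lambda_1)$ for $h\in S_i$. If $\nu$ has mass zero and support in $S$, then
\begin{align*}
\nu=\nu(1-f)+\sum_{i=1}^r\nu(S_i)(\delta_{h_i}-1)f+\nu',
\end{align*}
with $\nu'\in I_s(G)$ and $\|\nu'\|_s\leq|\nu|(G)/(2\Lambda_1)$. Let $D_0$ consist of $1-f$ and the measures $(\delta_{h_i}-1)f$. Substituting in \eqref{eq:local}, we get $\mu=\sum_{d\in D_0}c_dd+\mu'$, where
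\begin{align*}
\sum_d\|c_d\|_s\leq(e^s+1)\Lambda_1\|\mu\|_s,\qquad \mu'\in I_s(G),\qquad\|\mu'\|_s\leq\tfrac12\|\mu\|_s.
\end{align*}
Iteration yields the first decomposition, with $\Lambda=2(e^s+1)\Lambda_1$. The inversion of $G$ induces an isometric anti-automorphism of $\cM_s(G)$, which gives the second one. We take for $D$ the union of $D_0$ and its image under inversion.
\end{proof}

\subsection{Functionals and representations}
The last two lemmas of this section produce representations of $G$ from linear forms.

\begin{lem}\label{lem:functional}
Let $\cA=\cA_{s,C}(G)$, and let $\psi$ be a linear form on $\cM_s(G)$ with $|\psi(\mu)|\leq\|\mu\|_\cA$. There are $X\in\cE$, a unital homomorphism $\sigma:\cM_s(G)\to\mathbf{B}(X)$ with $\|\sigma(\mu)\|\leq\|\mu\|_\cA$, and $\xi\in X$, $\eta\in X^*$ of norm at most $1$, such that $\psi(\mu)=\eta(\sigma(\mu)\xi)$.
\end{lem}
\begin{proof}
Consider the set of linear forms that admit such a description. It is balanced. It is convex because $\cE$ is closed under $\ell^2$-sums, and closed for pointwise convergence because $\cE$ is closed under ultraproducts. The supremum of its values at $\mu$ is $\|\mu\|_\cA$. The bipolar theorem concludes the proof.
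\end{proof}

The closure of $C_c(G)$ in $\cM_s(G)$ is a two-sided ideal, which we denote by $L^1_s(G)$.

\begin{lem}\label{lem:essential}
Let $X\in\cE$, and let $\sigma:\cM_s(G)\to\mathbf{B}(X)$ be a unital homomorphism with $\|\sigma(\mu)\|\leq C'\|\mu\|_s$. There are a closed invariant subspace $X_0\subseteq X$ and $\pi\in\cR_{s,C'}(G)$ acting on $X_0$ such that $\pi(\mu)=\sigma(\mu)|_{X_0}$ for all $\mu\in\cM_s(G)$, and
\begin{align*}
\|\sigma(\mu)\|\leq C'e^s\|\pi(\mu)\|\qquad(\mu\in L^1_s(G)).
\end{align*}
\end{lem}
\begin{proof}
Let $X_0$ be the closed span of $\sigma(C_c(G))X$, and put $\pi(g)=\sigma(\delta_g)|_{X_0}$. For $f\in C_c(G)$, the map $g\mapsto\delta_gf$ is norm continuous, and $\mu f=\int\delta_gf\,d\mu(g)$ as a Bochner integral in $\cM_s(G)$. This proves the first assertion. Let $(f_\alpha)$ be an approximate identity of $L^1_s(G)$ made of continuous probability densities supported in $S$. For $\mu\in L^1_s(G)$, we have $\sigma(\mu)=\lim_\alpha\pi(\mu)\sigma(f_\alpha)$, and $\|\sigma(f_\alpha)\|\leq C'e^s$.
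\end{proof}

\section{Lifting a Kazhdan projection}\label{sec:lift}

In this section, $G$ is compactly generated and $N$ is any closed normal subgroup. Let $\cT$ be a set of compactly supported measures of mass zero on $N$. We say that $\cT$ \emph{detects} $N$ if every strongly continuous Banach space representation $\pi$ of $G$ with $\pi(\cT)=0$ is trivial on $N$. For example, $\{\delta_x-1:x\in N\}$ detects $N$.

\begin{prop}\label{prop:lift}
Let $s>0$ be such that $\cA_{s,C}(G/N)$ has a Kazhdan projection for every $C\geq 1$, and assume that $\cT$ detects $N$. Fix $C\geq1$, and write $\cA=\cA_{s,C}(G)$ and $I=I_s(G)$. Then there is $M\in 1+I\cA I$ such that
\begin{align*}
IM\subseteq\cA\cT\cA\qquad\text{and}\qquad MI\subseteq\cA\cT\cA .
\end{align*}
\end{prop}

We stress that no closure is taken in this statement. Put $\cM=\cM_s(G)$ and $J=\cM\cT\cM\subseteq I$, and let $D$ and $\Lambda$ be as in Lemma \ref{lem:fg}. We define two seminorms on $I$:
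\begin{align*}
p(\mu)&=\inf\Big\{\sum_{d\in D}\|c_d\|_\cA\ :\ c_d\in\cM,\ \mu-\sum_{d\in D}c_d\,d\in J\Big\},\\
p'(\mu)&=\inf\Big\{\sum_{d\in D}\|c_d\|_\cA\ :\ c_d\in\cM,\ \mu-\sum_{d\in D}d\,c_d\in J\Big\}.
\end{align*}
We first show that they are controlled by representations of $G/N$.

\begin{lem}\label{lem:seminorms}
There are constants $C',C''\geq 1$ such that, for all $\mu\in I\cap L^1_s(G)$,
\begin{align*}
\max\big(p(\mu),p'(\mu)\big)\leq C''\|\bar\mu\|_{\cA_{s,C'}(G/N)}.
\end{align*}
\end{lem}
\begin{proof}
Put $C'=C+2C\Lambda+1$ and $C''=|D|^{1/2}C'e^s$. Let $\varphi$ be a linear form on $I$ with $|\varphi|\leq p$. It vanishes on $J$, and $|\varphi(cd)|\leq\|c\|_\cA$ for $c\in\cM$ and $d\in D$. We apply Lemma \ref{lem:functional} for each $d$ and take the $\ell^2$-sum. We obtain $X\in\cE$, a unital homomorphism $\sigma:\cM\to\mathbf{B}(X)$ with $\|\sigma(c)\|\leq\|c\|_\cA$, vectors $\xi_d$ of norm at most $1$, and $\eta\in X^*$ of norm at most $|D|^{1/2}$, such that
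\begin{align*}
\varphi(cd)=\eta(\sigma(c)\xi_d).
\end{align*}
We replace $X$ by the closed invariant subspace generated by the $\xi_d$, and then by its quotient by $\{v:\eta(\sigma(\cM)v)=0\}$. Now define $b:I\to X$ by
\begin{align*}
b\Big(\sum_dc_d\,d\Big)=\sum_d\sigma(c_d)\xi_d .
\end{align*}
For every $c\in\cM$, we have $\eta(\sigma(c)b(\mu))=\varphi(c\mu)$. It follows that $b$ is well defined and vanishes on $J$. Moreover, $b(c\mu)=\sigma(c)b(\mu)$ and $\|b(\mu)\|\leq C\Lambda\|\mu\|_s$. As $b$ has dense range, $\sigma(J)=0$. The formula
\begin{align*}
\hat\sigma(\mu)(v,\lambda)=\Big(\sigma(\mu)v+\lambda\, b\big(\mu-\eps(\mu)\big),\ \eps(\mu)\lambda\Big)
\end{align*}
defines a unital homomorphism $\hat\sigma:\cM\to\mathbf{B}(X\oplus_2\C)$, because
\begin{align*}
\mu\nu-\eps(\mu\nu)=\mu\big(\nu-\eps(\nu)\big)+\eps(\nu)\big(\mu-\eps(\mu)\big).
\end{align*}
It vanishes on $J$ and satisfies $\|\hat\sigma(\mu)\|\leq C'\|\mu\|_s$. For $\mu\in I$, we have $\varphi(\mu)=\eta(b(\mu))$, and hence
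\begin{align}\label{eq:coef}
|\varphi(\mu)|\leq|D|^{1/2}\|\hat\sigma(\mu)\|.
\end{align}
Let $\pi$ be the representation associated with $\hat\sigma$ by Lemma \ref{lem:essential}. Since $\pi(\cT)=0$, it is trivial on $N$, so it belongs to $\cR_{s,C'}(G/N)$. Therefore $|\varphi(\mu)|\leq C''\|\bar\mu\|_{\cA_{s,C'}(G/N)}$ for $\mu\in I\cap L^1_s(G)$. The Hahn--Banach theorem gives the estimate for $p$.

Suppose now that $|\varphi|\leq p'$. This time we write $\varphi(dc)=\eta_d(\sigma(c)\xi)$, with $\|\eta_d\|\leq1$ and $\|\xi\|\leq|D|^{1/2}$. Passing to a subspace and then to a quotient, we may assume that $\xi$ is cyclic and that the forms $\eta_d\circ\sigma(c)$ separate the points of $X$. Define $b':I\to X^*$ by $b'(\sum_dd\,c_d)=\sum_d\eta_d\circ\sigma(c_d)$. Then $b'(\mu)(\sigma(c)\xi)=\varphi(\mu c)$. So $b'$ is well defined and vanishes on $J$, and $b'(\mu c)=b'(\mu)\circ\sigma(c)$. By the separation property, $\sigma(J)=0$. The homomorphism
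\begin{align*}
\hat\sigma(\mu)(v,\lambda)=\Big(\sigma(\mu)v,\ b'\big(\mu-\eps(\mu)\big)(v)+\eps(\mu)\lambda\Big)
\end{align*}
has norm at most $C'$ and vanishes on $J$. Evaluating at $(\xi,0)$ shows that it satisfies \eqref{eq:coef}. We conclude as before.
\end{proof}

The end of the next proof is the usual construction of a generalised inverse in a ring; see \cite{Dra}.

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Choose $m_k\in C_c(G)$ of mass one such that $\bar m_k$ tends to the Kazhdan projection of $\cA_{s,C'}(G/N)$. For $d\in D$, the images of $dm_k$ and $m_kd$ in that algebra tend to $0$. By Lemma \ref{lem:seminorms}, some $m=m_k$ satisfies
\begin{align*}
p(dm)<\tfrac12\quad\text{and}\quad p'(md)<\tfrac12\qquad(d\in D).
\end{align*}
Put $a=1-m\in I$, and let $\equiv$ denote congruence in $\cA$ modulo the ideal $\cJ=\cA\cT\cA$.

Let $\mathbf d$ be the column vector whose entries are the elements of $D$. The bound on $p$ says that $\mathbf d\,m\equiv\mathbf c\,\mathbf d$ for a square matrix $\mathbf c$ over $\cA$ in which the norms of the entries of each row add up to less than $1/2$. Thus $1-\mathbf c$ is invertible, and
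\begin{align*}
\mathbf d\equiv(1-\mathbf c)^{-1}\,\mathbf d\,a .
\end{align*}
Since $I=\cM D$, we get $I\subseteq\cA Ia+\cJ$. In the same way, the bound on $p'$ gives $I\subseteq aI\cA+\cJ$. In particular,
\begin{align}\label{eq:principal}
I\subseteq\cA a+\cJ\qquad\text{and}\qquad I\subseteq a\cA+\cJ .
\end{align}

As $a\in I$, there are $u\in\cA I$ and $v\in I\cA$ with $a\equiv ua\equiv av$. By \eqref{eq:principal}, we also have $u\equiv xa$ and $v\equiv ay$ for some $x,y\in\cA$. Then
\begin{align*}
u\equiv xa\equiv xav\equiv uv\equiv uay\equiv ay\equiv v,
\end{align*}
and consequently $vu\equiv uv\equiv u\equiv v$. Define $M=1-vu\in1+I\cA I$. We have $aM\equiv a-av\equiv0$ and $Ma\equiv a-ua\equiv0$. By \eqref{eq:principal}, both $IM$ and $MI$ are contained in $\cJ$.
\end{proof}

\section{Strong property (T) for central extensions}\label{sec:central}

In this section, we prove Theorem \ref{thm:serre}. We establish the following more general statement, which will be used again in Section \ref{sec:amenable}.

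\begin{thm}\label{thm:compactaction}
Let $G$ be a locally compact group with property (T), and $N$ a closed abelian normal subgroup. Assume that there are a compact group $K$, acting continuously on $N$ by automorphisms, and a continuous homomorphism $\kappa:G\to K$ such that $gxg^{-1}=\kappa(g)\cdot x$ for all $g\in G$ and $x\in N$. Let $s>0$. If $\cA_{s,C}(G/N)$ has a Kazhdan projection for every $C\geq1$, then so does $\cA_{s,C}(G)$.
\end{thm}

Recall that a group with property (T) is compactly generated \cite[Theorem 1.3.1]{BHV}. The lift of Section \ref{sec:lift} will be corrected by means of the next lemma.

\begin{lem}\label{lem:ring}
Let $B$ be a unital ring, $I$ a subset of $B$, and $z_1,\dots,z_n$ central elements of $B$ that belong to $IBI$. Let $\mathfrak z=z_1B+\dots+z_nB$, and let $M\in B$ satisfy $IM\subseteq\mathfrak z$ and $MI\subseteq\mathfrak z$. Then there is $P\in B$ such that $IP=PI=0$ and $P-M^{4^n}\in\mathfrak z$.
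\end{lem}
\begin{proof}
Assume first that $n=1$, and write $z=z_1$. Since $z\in IBI$,
\begin{align*}
zM^2=MzM\in(MI)B(IM)\subseteq z^2B .
\end{align*}
Choose $y\in B$ with $zM^2=z^2y$, and put $M'=M^2-zy$. Then $zM'=0$. The element $P=MM'M$ is congruent to $M^4$ modulo $zB$. It satisfies $IP\subseteq zBM'M=0$ and $PI\subseteq MM'zB=0$.

For $n>1$, let $\mathfrak z'=z_1B+\dots+z_{n-1}B$. The case already proved, applied to $z_n$ in $B/\mathfrak z'$, gives $M_1\in M^4+\mathfrak z$ with $IM_1\subseteq\mathfrak z'$ and $M_1I\subseteq\mathfrak z'$. We conclude by induction.
\end{proof}

If $N$ is central, measures on $N$ are central elements of $\cA_{s,C}(G)$. In general, we obtain central elements by adjoining functions on $K$. A reader interested only in Theorem \ref{thm:serre} may take $K$ trivial below, in which case $\cB=\cA$ and $z_t=t$.

We keep the hypotheses of Theorem \ref{thm:compactaction}, fix $C$, and write $\cM$, $I$, $\cA$, $D$ as in Section \ref{sec:lift}. Dividing $K$ by the kernel of its action, we may assume that $\kappa$ is trivial on $N$. Let $\Pol(K)$ be the algebra of coefficients of finite-dimensional representations of $K$. The group $G$ acts on it by $(g\cdot\phi)(k)=\phi(\kappa(g)^{-1}k)$.

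Choose a set $\Pi$ of representations in $\cR_{s,C}(G)$ which contains the trivial one and computes the norm of $\cA$. For $(\pi,X)\in\Pi$, define $\tilde\pi\in\cR_{s,C}(G)$ on $L^2(K;X)$ by
\begin{align*}
(\tilde\pi(g)F)(k)=\pi(g)F(\kappa(g)^{-1}k).
\end{align*}
Consider the bounded families of operators on the spaces $L^2(K;X)$, indexed by $\Pi$, with the supremum norm. Let $\cB$ be the closed subalgebra generated by the families $(\tilde\pi(\mu))_\pi$, for $\mu\in\cM$, and by the multiplications by $\phi\in\Pol(K)$. We denote these elements by $\mu$ and $\phi$. The map $\cM\to\cB$ extends to a contractive homomorphism $\cA\to\cB$.

If $g\cdot\phi=\sum_ia_i(g)\phi_i$, with finitely many bounded continuous functions $a_i$ on $G$, then in $\cB$
\begin{align}\label{eq:crossed}
\mu\,\phi=\sum_i\phi_i\,(a_i\cdot\mu),
\end{align}
where $a_i\cdot\mu$ is the measure with density $a_i$ with respect to $\mu$. Hence the elements $\phi\mu$ span a dense subspace of $\cB$. The inclusion of the constants $X\to L^2(K;X)$ and the integral $L^2(K;X)\to X$ are contractions that intertwine $\pi$ and $\tilde\pi$. Compressing by them, we obtain a contractive $\cA$-bimodule map
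\begin{align*}
E:\cB\to\cA,\qquad E(\phi\mu)=\Big(\int_K\phi(k)\,dk\Big)\mu .
\end{align*}

Let $\cT$ be the space of compactly supported measures of mass zero on $N$ whose $K$-orbit spans a finite-dimensional space. For $t\in\cT$, choose a basis $(t_i)$ of this span and write $k\cdot t=\sum_i\phi_i(k)t_i$. We put
\begin{align}\label{eq:zt}
z_t=\sum_i\phi_i\,t_i\in\cB,\qquad\text{so that}\qquad(z_tF)(k)=\pi(k\cdot t)F(k).
\end{align}

\begin{lem}\label{lem:zt}
The set $\cT$ detects $N$. For every $t\in\cT$, the element $z_t$ is central in $\cB$, and $\eps(E(z_t\cB))=0$. Moreover, $t$ belongs to $\sum_iz_{t_i}\cB$.
\end{lem}
\begin{proof}
For $x\in N$ and $\phi\in\Pol(K)$, the measure $\int_K\phi(k)(\delta_{k\cdot x}-1)\,dk$ belongs to $\cT$. If $\pi(\cT)=0$, the continuous function $k\mapsto\pi(k\cdot x)\xi-\xi$ is therefore zero for every $\xi$, by the Peter--Weyl theorem. Thus $\cT$ detects $N$.

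The second formula in \eqref{eq:zt} shows that $z_t$ commutes with $\Pol(K)$. It commutes with $\tilde\pi(g)$ because $\pi(g)\pi(\kappa(g)^{-1}k\cdot t)=\pi(k\cdot t)\pi(g)$. It vanishes when $\pi$ is trivial, which gives $\eps(E(z_t\cB))=0$. Finally, write $k^{-1}\cdot t=\sum_i\psi_i(k)t_i$ with $\psi_i\in\Pol(K)$. Then $t=\sum_i\psi_i(k)\,k\cdot t_i$ for all $k$, that is, $t=\sum_i\psi_iz_{t_i}$ in $\cB$.
\end{proof}

Apart from compact generation, the next lemma is the only place where we use property (T) for $G$.

\begin{lem}\label{lem:secondorder}
For every $t\in\cT$, we have $z_t\in I\cB I$.
\end{lem}
\begin{proof}
Let $W\subseteq\Pol(K)$ be the span of the functions $\phi_i$ in \eqref{eq:zt}. It is a finite-dimensional unitary representation of $G$, trivial on $N$. The group $G$ acts on the Banach space $W\otimes I$ by $g\cdot(\phi\otimes\mu)=(g\cdot\phi)\otimes\delta_g\mu$. Integrating this action makes $W\otimes I$ a Banach left $\cM$-module. By \eqref{eq:crossed}, the map $\phi\otimes\mu\mapsto\phi\mu$ from $W\otimes I$ to $\cB$ is $\cM$-linear. So it sends
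\begin{align*}
Y=I\cdot(W\otimes I)=\sum_{d\in D}d\cdot(W\otimes I)
\end{align*}
into $I\cB I$, and it suffices to show that $w=\sum_i\phi_i\otimes t_i$ belongs to $Y$.

For $d\in D$, we have $\phi\otimes\delta_gd=g\cdot\big((g^{-1}\cdot\phi)\otimes d\big)$. Integrating in $g$ and using $I=\cM D$, we see that the $\cM$-module $W\otimes I$ is generated by the finite-dimensional space spanned by the $\phi\otimes d$. Since $\cM=\C+I$, the subspace $Y$ has finite codimension. It is also the range of a bounded operator defined on a Banach space, and so it is closed.

Let $\lambda$ be a bounded linear form on $W\otimes I$ that vanishes on $Y$. We must show that $\lambda(w)=0$. We have $\lambda(\nu\cdot y)=\eps(\nu)\lambda(y)$ for $\nu\in\cM$ and $y\in W\otimes I$. Define $b:G\to W^*$ by
\begin{align*}
b(g)(\phi)=\lambda\big(\phi\otimes(\delta_g-1)\big).
\end{align*}
From $\delta_{gh}-1=(\delta_g-1)+\delta_g(\delta_h-1)$, we get $b(gh)=b(g)+g\cdot b(h)$.

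Fix $f\in C_c(G)$ of mass one, and $\phi\in W$. There are finitely many $\psi_j\in W$ and $f_j\in C_c(G)$ such that, for all $\mu\in I$,
\begin{align*}
\lambda(\phi\otimes\mu)=\lambda\big(f\cdot(\phi\otimes\mu)\big)=\sum_j\lambda(\psi_j\otimes f_j\mu).
\end{align*}
The maps $g\mapsto f_j(\delta_g-1)$ are norm continuous, and $f_j\mu=\int f_j(\delta_g-1)\,d\mu(g)$ as a Bochner integral. Hence $b$ is continuous, and
\begin{align*}
\lambda(\phi\otimes\mu)=\int_Gb(g)(\phi)\,d\mu(g)\qquad(\mu\in I).
\end{align*}
Since $G$ has property (T), the cocycle $b$ is a coboundary \cite[Theorem 2.12.4]{BHV}. As $N$ acts trivially on $W^*$, it follows that $b$ vanishes on $N$. The measures $t_i$ are supported in $N$, so $\lambda(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactaction}]
Let $M\in\cA$ be given by Proposition \ref{prop:lift}. The finitely many elements $dM$ and $Md$, for $d\in D$, lie in the ideal of $\cA$ generated by a finite subset of $\cT$. We pass to $\cB$ and use Lemmas \ref{lem:fg} and \ref{lem:zt}. We find that $IM$ and $MI$ lie in an ideal $\mathfrak z$ of $\cB$ generated by finitely many central elements $z_t$. By Lemma \ref{lem:secondorder}, these belong to $I\cB I$.

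Lemma \ref{lem:ring} now gives $P\in\cB$ with $IP=PI=0$, which is congruent modulo $\mathfrak z$ to a power of $M$. Since $E$ is a bimodule map, $I\,E(P)=E(P)\,I=0$. Since $\eps(M)=1$ and $\eps\circ E$ vanishes on $\mathfrak z$, we have $\eps(E(P))=1$. Thus $E(P)$ is a Kazhdan projection of $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
(i)$\implies$(ii): Strong property (T) passes to quotients and implies property (T), which forces the abelianisation to be compact.

(ii)$\implies$(i): The group $G/Z$ has property (T), so $G$ has property (T) by Serre's theorem \cite[Theorem 1.7.11]{BHV}. We apply Theorem \ref{thm:compactaction} with $N=Z$ and $K$ trivial. This also proves the assertion about $s$.
\end{proof}

\section{Strong property (T) for extensions with amenable kernel}\label{sec:amenable}

In this section, we prove Theorem \ref{thm:amenable}, Corollary \ref{cor:polycyclic} and Theorem \ref{thm:connected}. The case that remains to be understood is that of a closed normal subgroup $N\cong\R^r$ on which $G$ acts with unbounded image. We fix a Euclidean norm on $N$ and write $\rho:G\to\operatorname{GL}(N)$ for the action by conjugation. The word length of $x\in N$ in $G$ is still denoted by $|x|$.

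\begin{lem}\label{lem:distortion}
Assume that $G$ is compactly generated, and that $\rho$ is irreducible and unbounded. Then there is $A>0$ such that
\begin{align}\label{eq:distortion}
|x|\leq A\log(2+\|x\|)\qquad(x\in N).
\end{align}
\end{lem}
\begin{proof}
By irreducibility and compactness of the unit sphere, there are a finite set $F\subseteq G$ and $c>0$ such that, for every $v\in N$, the absolutely convex hull of $\rho(F)v$ contains the ball of radius $c\|v\|$. Hence, for all $g,g'\in G$,
\begin{align*}
\max_{h\in F}\|\rho(ghg')\|\geq c\|\rho(g)\|\,\|\rho(g')\|.
\end{align*}
Fix $g$ with $c\|\rho(g)\|\geq2$. By induction, we obtain elements $g_n$ with $|g_n|=O(n)$ and $\|\rho(g_n)\|\geq2^n$. Choose a unit vector $u_n$ with $\|\rho(g_n)u_n\|\geq2^n$. Every $x$ with $\|x\|\leq c2^n$ is of the form $\sum_{h\in F}\rho(hg_n)(\lambda_hu_n)$, with scalars $\lambda_h\in[-1,1]$. The word length is bounded on the unit ball of $N$, so $|x|=O(n)$.
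\end{proof}

\begin{prop}\label{prop:distorted}
Let $G$ be a compactly generated locally compact group, and $N\cong\R^r$ a closed normal subgroup satisfying \eqref{eq:distortion}. If $G/N$ has strong property (T) with respect to $\cE$, then so does $G$.
\end{prop}

We will multiply the lift of Section \ref{sec:lift} by wider and wider averages over $N$. Let $s_0\in(0,1]$ be an exponent that works for $G/N$, and let $L\geq1$ be an integer with $\|\rho(g)\|\leq e^L$ for $g\in S$. We fix $\gamma$, $s$ and $\beta$ such that
\begin{align*}
\gamma=\frac{s_0}{2L},\qquad 0<s\leq\frac{s_0}{2},\qquad\beta=As<\frac\gamma3 .
\end{align*}
These numbers do not depend on $C$. Now fix $C\geq1$, and put $C_1=C(1-e^{-2\gamma})^{-1/2}$. Write $\cA=\cA_{s,C}(G)$ and $\cA_1=\cA_{s_0,C_1}(G)$. There is a natural contractive homomorphism $\cA_1\to\cA$. Below, constants implied by $\lesssim$ are independent of the representation and of the indices $j,k,n$.

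By \eqref{eq:distortion}, we have $e^{s|x|}\leq(2+\|x\|)^\beta$ on $N$. So Schwartz functions on $N$, viewed as measures on $G$, belong to $\cM_s(G)$. Choose a Schwartz function $\nu$ whose Fourier transform equals $1$ on the unit ball and is supported in the ball of radius $e$. For $j\geq0$, let $\nu_j(x)=e^{-jr}\nu(e^{-j}x)$, which has mass one. Let $\cT=\{\delta_x-1:x\in N\}$. For each fixed $t\in\cT$, a change of variables gives
\begin{align}\label{eq:nu}
\|\nu_j\|_s\lesssim e^{\beta j},\qquad\|t\nu_j\|_s=\|\nu_jt\|_s\lesssim e^{(\beta-1)j}.
\end{align}

\begin{lem}\label{lem:decay}
Let $t\in\cT$ and $y\in\cA_1$. Then, for $n\geq2$,
\begin{align*}
\|t\,y\,\nu_n\|_\cA\lesssim e^{(\beta-\gamma)n}\qquad\text{and}\qquad\|\nu_n\,y\,t\|_\cA\lesssim e^{(\beta-\gamma)n}.
\end{align*}
\end{lem}
\begin{proof}
Fix $n$ and $(\pi,X)\in\cR_{s,C}(G)$. For $j\geq1$, let $\mathcal S_j$ be the set of Schwartz functions on $N$ whose Fourier transform is supported in the closed ball of radius $e^{-j}$. Then $\nu_n\in\mathcal S_{n-1}$, and $h\nu_j=h$ for $h\in\mathcal S_j$. Conjugation by $g$ maps $\mathcal S_j$ into $\mathcal S_{j-L|g|}$ whenever $j>L|g|$.

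Let $X_j$ be the closed span of $\pi(\mathcal S_j)X$ for $j\geq1$, and let $X_j=X$ for $j\leq0$. We have $\pi(g)X_j\subseteq X_{j-L|g|}$. Consider the equivalent norm on $X$ given by
\begin{align*}
\|v\|_\flat^2=\inf\Big\{\sum_{j=0}^{n-1}e^{-2\gamma j}\|v_j\|^2\ :\ v=\sum_{j=0}^{n-1}v_j,\ v_j\in X_j\Big\}.
\end{align*}
With this norm, $X$ is a quotient of a finite $\ell^2$-sum of subspaces of $X$, so it belongs to $\cE$. Let $l=L|g|$. Given $v=\sum_jv_j$, we assign $\pi(g)v_j$ to the index $\max(j-l,0)$. Applying the Cauchy--Schwarz inequality to the terms with $j\leq l$, we obtain
\begin{align*}
\|\pi(g)v\|_\flat\leq(1-e^{-2\gamma})^{-1/2}e^{\gamma l}\|\pi(g)\|\,\|v\|_\flat\leq C_1e^{s_0|g|}\|v\|_\flat .
\end{align*}
The renormed representation thus belongs to $\cR_{s_0,C_1}(G)$, and $\|\pi(y)v\|_\flat\leq\|y\|_{\cA_1}\|v\|_\flat$.

For $j\geq1$, the operator $\pi(\nu_j)$ is the identity on $X_j$. By \eqref{eq:nu}, the norm of $\pi(t)$ on $X_j$ is $\lesssim e^{(\beta-1)j}$ for all $j\geq0$. Since $\gamma<1-\beta$, this gives $\|\pi(t)v\|\lesssim\|v\|_\flat$. Finally, $\pi(\nu_n)X\subseteq X_{n-1}$, so $\|\pi(\nu_n)v\|_\flat\lesssim e^{(\beta-\gamma)n}\|v\|$. These three bounds prove the first estimate.

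For the second one, let $X^j$ be the common kernel of $\pi(\mathcal S_j)$ for $j\geq1$, and let $X^j=0$ for $j\leq0$. Then $\pi(g)X^{j-L|g|}\subseteq X^j$. Put
\begin{align*}
\|v\|_\sharp^2=\sum_{j=0}^{n-1}e^{2\gamma j}\dist(v,X^j)^2 .
\end{align*}
With this norm, $X$ is a subspace of a finite $\ell^2$-sum of quotients of $X$. The inequality $\dist(\pi(g)v,X^j)\leq\|\pi(g)\|\dist(v,X^{j-l})$ shows that the renormed representation again belongs to $\cR_{s_0,C_1}(G)$. For $j\geq1$, the range of $1-\pi(\nu_j)$ lies in $X^j$. Hence $\dist(\pi(t)v,X^j)\leq\|\pi(\nu_jt)v\|$, and \eqref{eq:nu} yields $\|\pi(t)v\|_\sharp\lesssim\|v\|$. Since $\pi(\nu_n)$ vanishes on $X^{n-1}$, we also have $\|\pi(\nu_n)v\|\lesssim e^{(\beta-\gamma)n}\|v\|_\sharp$. The second estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:distorted}]
Let $M\in\cA_1$ be given by Proposition \ref{prop:lift}, for the parameters $s_0$ and $C_1$. Define elements of $\cA$ by
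\begin{align*}
a_n=M\nu_n,\qquad b_n=\nu_nM .
\end{align*}
Let $D$ be the set of Lemma \ref{lem:fg} for the exponent $s$. Its elements have compact support, so they belong to $I_{s_0}(G)$. Hence $dM$ and $Md$ belong to $\cA_1\cT\cA_1$ for $d\in D$. By Lemmas \ref{lem:decay} and \ref{lem:fg}, for all $\mu\in I_s(G)$,
\begin{align}\label{eq:almost}
\|\mu a_n\|_\cA\lesssim e^{(\beta-\gamma)n}\|\mu\|_s,\qquad\|b_n\mu\|_\cA\lesssim e^{(\beta-\gamma)n}\|\mu\|_s .
\end{align}

Write $M=1+\sum_i\mu_iy_i\mu_i'$ as a finite sum, with $\mu_i,\mu_i'\in I_{s_0}(G)\subseteq I_s(G)$ and $y_i\in\cA_1$. Then
\begin{align*}
b_n-1=(\nu_n-1)+\sum_i\nu_n\mu_iy_i\mu_i',\qquad a_k-1=(\nu_k-1)+\sum_i\mu_iy_i\mu_i'\nu_k .
\end{align*}
For $k\in\{n,n+1\}$, it follows from \eqref{eq:nu} and \eqref{eq:almost} that
\begin{align*}
\|a_k-b_n\|_\cA\leq\|(b_n-1)a_k\|_\cA+\|b_n(a_k-1)\|_\cA\lesssim e^{(2\beta-\gamma)n}.
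\end{align*}
Since $2\beta<\gamma$, the sequences $(a_n)$ and $(b_n)$ converge to a common limit $P\in\cA$. We have $\eps(P)=1$, and \eqref{eq:almost} gives $I_s(G)P=PI_s(G)=0$. So $\cA_{s,C}(G)$ has a Kazhdan projection for every $C$.
\end{proof}

We can now deduce the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
The conditions are clearly necessary. Conversely, assume that $G$ has property (T) and that $G/N$ has strong property (T) with respect to $\cE$.

Being almost connected, $N$ has a largest compact normal subgroup $U$, and $N/U$ is a Lie group with finitely many components \cite{MonZip}. Since $N$ is amenable, the quotient of $N/U$ by its connected solvable radical is compact. The successive quotients of the closed derived series of this radical are connected abelian Lie groups, each of which is an extension of a vector group by its maximal torus. All the subgroups involved are topologically characteristic in $N$. Refining the vector groups, we obtain closed normal subgroups of $G$,
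\begin{align*}
N=N_0\supseteq N_1\supseteq\dots\supseteq N_q=\{e\},
\end{align*}
such that each $N_i/N_{i+1}$ is either compact, or a vector group on which $G$ acts irreducibly.

Every quotient $G/N_i$ has property (T). Suppose that $G/N_i$ has strong property (T) with respect to $\cE$. If $N_i/N_{i+1}$ is compact, then $G/N_{i+1}$ has it too, by Lemma \ref{lem:extension}. If $N_i/N_{i+1}$ is a vector group and the image of $G$ in its linear group is bounded, we apply Theorem \ref{thm:compactaction}, with $K$ the closure of this image. If the image is unbounded, we apply Lemma \ref{lem:distortion} and Proposition \ref{prop:distorted}. The theorem follows by induction on $i$.
\end{proof}

In the last two proofs, $\cE$ is the class of Hilbert spaces. We use two results of Lafforgue: strong property (T) passes to cocompact lattices \cite[Proposition 4.3]{Laf08}, and infinite hyperbolic groups do not have it \cite[Th\'eor\`eme 1.4]{Laf08}.

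\begin{proof}[Proof of Corollary \ref{cor:polycyclic}]
The group $N$ has a finite series of characteristic subgroups whose successive quotients are finite or free abelian of finite rank. By induction and Lemma \ref{lem:extension}, we may assume that $N=\Z^r$. The action of $G$ on $N$ extends linearly to $\R^r$. Define
\begin{align*}
G'=(\R^r\rtimes G)\big/\{(-x,x):x\in N\}.
\end{align*}
Then $G$ is a cocompact lattice in $G'$, and $\R^r$ is a closed normal subgroup of $G'$ with $G'/\R^r\cong G/N$. By \cite[Theorem 1.7.1]{BHV}, $G'$ has property (T). By Theorem \ref{thm:amenable}, it has strong property (T), and hence so does $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
Let $U$ be the largest compact normal subgroup of $G^\circ$, and let $R$ be the preimage in $G^\circ$ of the solvable radical of the Lie group $G^\circ/U$. Then $R$ is a closed normal subgroup of $G$, almost connected and amenable, and $H=G^\circ/R$ is a connected semisimple Lie group. Let $Z$ be the centre of $H$. The group $H/Z$ is a product of simple Lie groups $H_1,\dots,H_q$ with trivial centre. The third condition of the theorem says that no $H_i$ has real rank one.

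Assume that the three conditions hold. Each $H_i$ is compact or has real rank at least two, so it has strong property (T) by \cite{Laf08, dLdlS}. By Lemma \ref{lem:extension}, the same is true of $H/Z$, and then of $(G/R)/Z$, whose quotient by $H/Z$ is $G/G^\circ$. The inner automorphisms of $H$ form an open subgroup of finite index in $\Aut(H)$, so $G/R$ acts on $Z$ through a finite group. By Theorem \ref{thm:compactaction}, $G/R$ has strong property (T). By Theorem \ref{thm:amenable}, so does $G$.

Conversely, assume that $G$ has strong property (T). The first two conditions are immediate. The image $G_1$ of $G$ in $\Aut(H/Z)$ has strong property (T), and it contains $H_1\times\dots\times H_q$ as an open subgroup of finite index. By \cite{Bor}, each $H_i$ has a cocompact lattice $\Gamma_i$. The product $\Gamma_1\times\dots\times\Gamma_q$ is a cocompact lattice in $G_1$, so it has strong property (T), and so does each quotient $\Gamma_i$. If $H_i$ had real rank one, $\Gamma_i$ would be an infinite hyperbolic group, which is impossible.
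\end{proof}

\end{document}
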